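\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Rel}{\operatorname{Rel}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Critical vertices and sextic splines]
{Critical vertices and the dimension of $C^2$ sextic splines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Six is the only degree in which it is unknown whether the dimension of
the space of $C^2$ splines on a plane triangulation always equals
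Schumaker's lower bound. We show that a failure must have a local
cause. In the absence of degenerate edges it requires at least nine
vertices of degree five or six whose neighbours satisfy an explicit
tangency condition with a cubic or a conic, and the number of these
vertices bounds the excess. From this we deduce the dimension formula
under combinatorial hypotheses. We also give a local criterion which
allows degenerate edges. The question for all triangulations remains
open.
\end{abstract}

\maketitle

\noindent
Mathematics Subject Classification (2020): 41A15; 65D07; 14N05; 05C10.

\section*{Introduction}

Let two triangles in the plane share an edge with equation $\ell=0$.
Two polynomials of degree at most six, one on each triangle, form a
twice continuously differentiable function if and only if they differ
by $\ell^3$ times a cubic. So the first triangle carries $28$
parameters and the second adds $10$. For a triangulation $\Delta$ of a
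polygonal disc these differences must also add up to zero around every
interior vertex. If the conditions coming from different vertices are
independent, then the space $S^2_6(\Delta)$ of all such functions has
dimension
$$ L(\Delta)=10V_B+8V_I-2+\sigma_3+3\sigma_2 \, . \qquad (*) $$
Here $V_B$ and $V_I$ count the boundary and the interior vertices, and
$\sigma_m$ counts the interior vertices whose edges have exactly $m$
different slopes. This paper is about the circumstances under which
the dimension can differ from $(*)$.

The number $L(\Delta)$ is a special case of the lower bound which
Schumaker \cite{schumaker} proved for the dimension of the space
$S^r_d(\Delta)$ of $C^r$ splines of degree at most $d$. The bound is
attained on every triangulation for $d\geq 4r+1$ (Alfeld and Schumaker
\cite{as87}) and for $d\geq 3r+2$ (Hong \cite{hong}). In degree $3r+1$
this was shown for $r=1$ in \cite{aps}, in the absence of degenerate
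edges in \cite{as90}, and recently in general by Wu and Deng
\cite{wd3}. In degree $3r$ the statement is false for $r=1$: although
the formula for $C^1$ cubics holds for generic vertex positions
(Billera \cite{billera}), there are counterexamples due to Wu and Deng
\cite{wd1} and to Potu \cite{potu}. For $r=2$ the formula can fail in
degree five \cite{ys}, see also \cite{ssy}, and it holds from degree
seven on. Wu and Deng \cite{wd2} ask whether
$\dim S^2_6(\Delta)=L(\Delta)$ for every $\Delta$, and they record in
\cite{wd3} that this is unresolved.

We do not settle this question completely. We answer it affirmatively
unless $\Delta$ has many vertices of an explicitly described special
kind, or has a degenerate edge at a vertex of degree at least five. In
the latter case we prove a weaker local criterion.

To state the result, let $vw$ be an interior edge, lying in the
triangles $vwa$ and $vwb$. It is called \emph{degenerate at $w$} if
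$a,w,b$ are collinear. Otherwise let $\tau_{vw}$ be the line through
$w$ which is the harmonic conjugate of $wv$ with respect to $wa$ and
$wb$. An interior vertex $v$ of degree five is \emph{critical} if some
cubic curve is tangent to $\tau_{vw}$ at $w$ for all five neighbours
$w$. An interior vertex of degree six is critical if five consecutive
neighbours lie on a conic which is tangent to $\tau_{vw}$ at the three
middle ones. Suppose that no edge is degenerate at a vertex of degree
at least five, and let $c$ be the number of critical vertices. Then
(Theorem \ref{main})
$$ L(\Delta)\leq \dim S^2_6(\Delta)\leq L(\Delta)+3\max\{c-8,0\} \, .$$
No genericity of the triangulation as a whole is assumed; every
hypothesis is checked in the star of a single vertex.

The proof has three steps, which we describe together with the plan of
the paper.

\medskip
1) Relations among the smoothness conditions.

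A sextic spline is determined by a cubic spline on the star of every
vertex and by one number for every triangle. These data are subject to
two conditions for each interior edge and one for each boundary edge.
The dimension is governed by the linear relations among these
conditions (Section \ref{relationsection}). This is the
Bernstein--B\'ezier method \cite{ls}, written with polar forms
\cite{ramshaw}. It follows the way in which Alfeld \cite{alfeld}
reduces the problem for $C^1$ cubics to one central smoothness
condition per edge.

\medskip
2) Cubics with prescribed tangents.

At a vertex $v$ a relation yields a linear dependence among the values
of a cubic spline at the neighbours $w$ and its derivatives along the
lines $\tau_{vw}$. A short dependence of this kind lives on a line or
on a conic (Section \ref{cubicsection}). We exclude the line and
analyse the conic in Section \ref{localsection}.

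\medskip
3) Plane graphs.

The vertices at which a given relation is visible span a plane graph.
By the second step all its vertices have degree at least five, and
degree five is possible only in special situations. Euler's formula,
in the form used for pseudo-triangulations \cite{rss}, says that these
situations must occur often (Section \ref{graphsection}). The
dimension theorems follow in Section \ref{dimensionsection}. Section
\ref{examplesection} contains examples, one of which shows where the
method stops.

\section{Relations among the smoothness conditions}
\label{relationsection}

Throughout, $\Delta$ is a finite triangulation of a closed polygonal
disc in $\RR^2$, with $F$ triangles, $E$ edges and $E_I$ interior
edges. The degree of a vertex is the number of its edges. An interior
vertex whose edges have only two slopes is called \emph{singular}; it
has degree four. We use Schumaker's inequality \cite{schumaker},
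$$ \dim S^2_6(\Delta)\geq 28+10E_I-22V_I+\sigma_3+3\sigma_2=L(\Delta)\, ,$$
where the equality comes from $E_I=V_B+3V_I-3$.

We identify $\RR^2$ with the plane $x_0=1$ in $W=\RR^3$. A polynomial
$f$ of degree at most $d$ is then a form of degree $d$ on $W$. Its
polar form is the linear map $\Sym^dW\to\RR$, $m\mapsto f[m]$, with
$f[x^d]=f(x)$. If $\ell$ is the equation of the line through $v$ and
$w$, then expansion in a basis containing $v$ and $w$ shows that
\begin{equation}\label{smooth}
\ell^3\mid f \iff f[v^iw^jxy]=0
\ \text{ for all } i+j=d-2,\ x,y\in W \, .
\end{equation}

For a vertex $v$ let $G_v$ be the space of $C^2$ splines of degree at
most three on the star of $v$. Such a spline is given by a cubic on
one triangle and by the jumps $c_i\ell_i^3$ across the interior edges
at $v$. If $v$ is interior, the jumps must add up to zero. Cubes of at
most four pairwise non-proportional binary linear forms are linearly
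independent. Hence for $v$ of degree $k$ we have
\begin{equation}\label{dimcell}
\dim G_v=\begin{cases}
8+k & \text{if $v$ is a boundary vertex,}\\
6+k+\max\{4-m,0\} & \text{if $v$ is interior with $m$ slopes.}
\end{cases}
\end{equation}
If $w$ is a neighbour of $v$ and $g\in G_v$, then by \eqref{smooth}
the number $g[w^2x]$ does not depend on which triangle along $vw$ we
use.

Let $vw$ be an oriented interior edge, with the triangle $T=vwa$ on
its left and $T'=vwb$ on its right. Set $A_T=\det(v,w,a)>0$,
$A_{T'}=\det(v,b,w)>0$, $\alpha=a/A_T$ and $\alpha'=b/A_{T'}$. Since
$\det(v,w,\alpha+\alpha')=0$, we may write
$$ \alpha+\alpha'=\mu_{vw}v+\mu_{wv}w \, , \qquad
   n_{vw}:=\alpha-\alpha' \, . $$
We have $n_{wv}=-n_{vw}$ and $\det(v,w,n_{vw})=2$. Let $\tau_{vw}$ be
the projective line spanned by $w$ and $n_{vw}$.

\begin{lemma}\label{edge}
For an interior edge $vw$ the following hold.
\begin{enumerate}
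\item
We have $\mu_{vw}=0$ if and only if the edge is degenerate at $w$. The
numbers $\mu_{vw}$ and $\mu_{wv}$ are not both zero.
\item
If $\mu_{vw}\neq 0$, then $\tau_{vw}$ is the harmonic conjugate of
$wv$ with respect to $wa$ and $wb$. It contains neither $a$ nor $b$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\mu_{vw}=0$, then $a,b,w$ are linearly dependent. If conversely
they are collinear, then $\alpha+\alpha'$ lies in
$\langle a,w\rangle\cap\langle v,w\rangle=\RR w$. The vector
$\alpha+\alpha'$ is not zero, as its $x_0$-coordinate is positive. In
(ii) the classes of $\alpha,\alpha'$ form a basis of $W/\RR w$, and
the lines $wa$, $wb$, $wv$, $\tau_{vw}$ correspond to $\alpha$,
$\alpha'$, $\alpha+\alpha'$, $\alpha-\alpha'$.
\end{proof}

On the space $U=\bigoplus_v G_v\oplus\RR^F$ of families
$((g_v),(c_T))$ we consider the linear forms
\begin{align*}
\kappa_{vw}&=g_v[w^3]-g_w[v^3] \, ,\\
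\lambda_{vw}&=\frac{c_T}{A_T^2}-\frac{c_{T'}}{A_{T'}^2}
 -\mu_{vw}\,g_v[w^2n_{vw}]-\mu_{wv}\,g_w[v^2n_{vw}] \, ,
\end{align*}
the first for all edges and the second for the interior edges. Both
change sign when the edge is reversed.

\begin{lemma}\label{kernel}
The space $S^2_6(\Delta)$ is isomorphic to the subspace of $U$ on
which all $\kappa_{vw}$ and $\lambda_{vw}$ vanish.
\end{lemma}
\begin{proof}
To a spline $(f^T)$ we assign $g_v^T[m]=f^T[v^3m]$ and
$c_T=f^T[u^2v^2w^2]$, where $T=uvw$. By \eqref{smooth} we have
$g_v\in G_v$. Every monomial of degree six in $u,v,w$ other than
$u^2v^2w^2$ is divisible by the cube of a vertex, and only the three
monomials like $v^3w^3$ are divisible by two such cubes. So the
assignment is injective, and the elements of $U$ on which all
$\kappa_{vw}$ vanish correspond to the families of sextics $(f^T)$
with $g_v\in G_v$ for all $v$.

For such a family we examine \eqref{smooth} for $f^T-f^{T'}$ along an
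interior edge $vw$. The conditions with $i\geq3$ or $j\geq 3$ hold,
since $g_v$ and $g_w$ are $C^2$. For the same reason the conditions
with $i=j=2$ hold if $x=v$ or $x=w$. As $\Sym^2W$ is spanned by $vW$,
$wW$ and $\alpha'^2$, only the condition
$$ f^T[v^2w^2\alpha'^2]=f^{T'}[v^2w^2\alpha'^2]=c_{T'}/A_{T'}^2 $$
remains. Inserting
$\alpha'^2=\alpha^2-(\mu_{vw}v+\mu_{wv}w)n_{vw}$ on the left turns it
into $\lambda_{vw}=0$.
\end{proof}

A \emph{relation} is a pair $(s,t)$ of real functions on the oriented
edges, changing sign under reversal, such that $s$ vanishes on the
boundary edges and $\sum_e(s_e\lambda_e+t_e\kappa_e)=0$ on $U$. The
sum runs over the unoriented edges. We denote the space of relations
by $\Rel(\Delta)$.

\begin{proposition}\label{formula}
We have $\dim S^2_6(\Delta)=L(\Delta)+\dim\Rel(\Delta)-\sigma_2$.
\end{proposition}
\begin{proof}
By \eqref{dimcell},
$\dim U=8V_B+6V_I+2E+\sigma_3+2\sigma_2+F$. With $E-E_I=V_B$ and
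$F=V_B+2V_I-2$ this gives $\dim U-E-E_I=L(\Delta)-\sigma_2$. The
$E+E_I$ linear forms of Lemma \ref{kernel} span a space of dimension
$E+E_I-\dim\Rel(\Delta)$.
\end{proof}

The coefficient of $c_T$ shows that a relation satisfies
\begin{equation}\label{triangle}
s_{uv}+s_{vw}+s_{wu}=0 \quad\text{for every triangle } uvw \, .
\end{equation}
The restriction to $G_v$ leads to the following notion.

\begin{definition}\label{localdef}
Let $w_1,\ldots,w_k$ be the neighbours of $v$ in counterclockwise
order, and write $n_i=n_{vw_i}$, $\tau_i=\tau_{vw_i}$. A \emph{local
relation} at $v$ is a family of real numbers $(t_i,\beta_i)$ such that
$$ \sum_{i=1}^k\big(t_i\,g[w_i^3]+\beta_i\,g[w_i^2n_i]\big)=0
   \quad\text{for all } g\in G_v \, , $$
where $\beta_i=0$ whenever $vw_i$ is a boundary edge or is degenerate
at $w_i$. It \emph{involves} $w_i$ if $(t_i,\beta_i)\neq(0,0)$.
\end{definition}

A relation $(s,t)$ induces at every vertex $v$ the local relation
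$t_i=t_{vw_i}$, $\beta_i=-s_{vw_i}\mu_{vw_i}$. We call $v$
\emph{active} for $(s,t)$ if this local relation is not zero. By Lemma
\ref{edge}(i) every non-zero relation has an active vertex.

\section{Short relations on cubics}
\label{cubicsection}

For a cubic polynomial $g$ the numbers $g[w_i^3]$ and $3g[w_i^2n_i]$
are the value at $w_i$ and the derivative there in the direction
$n_i$. We define the \emph{support} of a local relation as the
subscheme $Z\subset\PP^2$ which consists of a double point at $w_i$
along $\tau_i$ if $\beta_i\neq0$, and of the simple point $w_i$ if
$\beta_i=0\neq t_i$.

More generally, let $Z$ be a union of simple and double points in the
complex projective plane. We say that $Z$ \emph{carries a relation in
degree $e$} if there is a linear form on $H^0(Z,\mathcal{O}_Z(e))$
which kills all forms of degree $e$ and does not factor through a
proper subscheme. The support of a non-zero local relation carries a
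relation in degree three. The next lemma is a known statement of
Cayley--Bacharach type, compare \cite{egh}. We include a proof, since
we need it for non-reduced schemes.

\begin{lemma}\label{cb}
Let $Z\neq\emptyset$ have length at most $8$ and carry a relation in
degree three. Then either $Z$ lies on a line and has length at least
$5$, or $Z$ lies on a conic and has length $8$.
\end{lemma}
\begin{proof}
We use two facts. First, a non-empty scheme carrying a relation in
degree $e$ has length at least $e+2$, because a scheme of length at
most $e+1$ imposes independent conditions on forms of degree $e$. If
$e=1$ and the length is $3$, then the scheme lies on a line. Secondly,
if $\varphi$ is a relation in degree $e$ carried by $Z$ and $q$ is a
form, then $h\mapsto\varphi(qh)$ is a relation in degree $e-\deg q$
carried by the residual scheme $Z:q\subseteq Z$. The lengths of $Z:q$
and of $Z\cap\{q=0\}$ add up to the length of $Z$.

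Suppose that $Z$ lies on no conic. Take a conic $q$ through a
subscheme of length $5$. Then $Z:q$ is not empty and has length at
most $3$, so it has length $3$ and lies on a line $\ell$. The scheme
$Z'=Z:\ell$ has length at most $5$, lies on no line and carries a
relation in degree two. For every line $m$ the scheme $Z':m$ has
length at least $3$, so $m$ meets $Z'$ in length at most $2$. But if
$m$ meets $Z'$ in length $2$, then $Z':m$ is a collinear subscheme of
length $3$, a contradiction.

So $Z$ lies on a conic. If this conic is smooth, then the cubics cut
out on it the complete linear system of degree $6$ on $\PP^1$, and the
length is at least $8$. If the conic is $\ell m$ and $Z$ lies on no
line, then $Z:\ell$ and $Z:m$ both have length at least $4$. Since
$Z:\ell$ lies on $m$, the length of $Z$ is again at least $8$. If $Z$
lies on a line, its length is at least $5$ by the first fact.
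\end{proof}

\section{Local relations with few edges}
\label{localsection}

We keep the notation of Definition \ref{localdef}. For an interior
vertex the indices are read cyclically. Conics and cubics may be
singular, and such a curve is called tangent to $\tau_i$ at $w_i$ if
it contains the double point at $w_i$ along $\tau_i$.

\begin{lemma}\label{four}
Let $v$ be an interior vertex of degree four such that no edge $vw_i$
is degenerate at $w_i$. If some conic is tangent to $\tau_i$ at $w_i$
for $i=1,\ldots,4$, then $v$ is singular.
\end{lemma}
\begin{proof}
Let $B\neq 0$ be the symmetric bilinear form of the conic and set
$A_i=\det(v,w_i,w_{i+1})$, so that
$n_i=w_{i+1}/A_i-w_{i-1}/A_{i-1}$. From $B(w_i,w_i)=B(w_i,n_i)=0$ we
get $B(w_i,w_{i+1})=\gamma A_i$ with $\gamma$ independent of $i$. No
three of the $w_i$ are collinear, so $\sum\rho_jw_j=0$ with all
$\rho_j\neq0$. Put $X_i=\rho_i\rho_{i+1}A_i$. Applying
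$\rho_iB(w_i,-)$ to this linear dependence gives
\begin{align*}
\gamma(X_4+X_1)&=-\rho_1\rho_3B(w_1,w_3)=\gamma(X_2+X_3) \, ,\\
\gamma(X_1+X_2)&=-\rho_2\rho_4B(w_2,w_4)=\gamma(X_3+X_4) \, .
\end{align*}
For $\gamma=0$ we would get $B=0$. Hence $X_1=X_3$ and $X_2=X_4$.
Applying $\rho_i\det(v,w_i,-)$ for $i=1,3$ gives
$$ X_4-X_1=\rho_1\rho_3\det(v,w_1,w_3)=X_3-X_2 \, . $$
The outer terms are opposite to each other, so $v,w_1,w_3$ are
collinear. By symmetry the same holds for $v,w_2,w_4$.
\end{proof}

Call a set $N$ of neighbours of $v$ a \emph{hull} of a local relation
if it contains all neighbours which the relation involves, and
contains $w_{i-1}$ and $w_{i+1}$ whenever $\beta_i\neq0$. The set of
all neighbours is always a hull.

\begin{lemma}\label{noline}
If a non-zero local relation has a hull with at most five elements,
then its support does not lie on a line.
\end{lemma}
\begin{proof}
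Suppose that the support $Z$ lies on a line $M$. It has length at
least $5$, so it has at least three points. If $\beta_i\neq 0$, then
$M=\tau_i$, and $w_{i-1},w_{i+1}$ are elements of the hull outside $M$
by Lemma \ref{edge}(ii). Then $Z$ has exactly three points, and there
is a second double point $w_j$. Its adjacent neighbours
$w_{j-1},w_{j+1}$ must be the same two elements of the hull. So $v$
has only four neighbours, two of them outside $M$, a contradiction.

Hence $Z$ consists of five simple points. A line through $v$ contains
at most two neighbours, so we may choose affine coordinates with
$v=(0,0)$ and $M=\{y=1\}$. Write the five points as $w_i=(x_i,1)$. The
relation, applied to cubic polynomials, gives
$\sum_it_i(x-x_iy)^3=0$. Define
$$ g(x,y)=\sum_i t_i\max\{x-x_iy,0\}^3 \ \text{ for } y>0 \, ,\qquad
   g(x,y)=0 \ \text{ for } y\leq0 \, . $$
This function vanishes outside the cone spanned by the five points. It
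is $C^2$ and piecewise cubic, with breaks only on the rays $vw_i$, so
it restricts to an element of $G_v$. The function $h(x)=g(x,1)$ is
non-zero, has compact support and satisfies
$h''''=6\sum t_i\delta_{x_i}$. Therefore
$$ 6\sum_i t_i\,g(w_i)=\int_\RR h''(x)^2\,dx>0 \, , $$
which contradicts the relation.
\end{proof}

\begin{proposition}\label{classify}
Suppose that a non-zero local relation at $v$ has a hull $N$ with at
most five elements. Then $v$ is an interior vertex and one of the
following holds.
\begin{enumerate}
\item
The vertex $v$ is singular and all four $\beta_i$ are non-zero.
\item
The vertex $v$ has degree five, $|N|=5$, and at least three $\beta_i$
are non-zero. Some cubic is tangent to $\tau_i$ at $w_i$ for all $i$.
\item
The vertex $v$ has degree $k\geq6$, and after a cyclic renumbering we
have $N=\{w_1,\ldots,w_5\}$ and $\beta_2\beta_3\beta_4\neq0$. These
five points lie on a conic tangent to $\tau_2,\tau_3,\tau_4$. If the
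counterclockwise angle from $vw_5$ to $vw_1$ is less than $\pi$, then
$k=6$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemmas \ref{cb} and \ref{noline} the support $Z$ has length at
least $8$, and it lies on a conic if its length is $8$.

Suppose first that $v$ is interior and $N$ is the set of all
neighbours. Then the degree is four or five. In degree four all
$\beta_i$ are non-zero, and Lemma \ref{four} gives (i). In degree five
at least three $\beta_i$ are non-zero. The ten linear forms
$g[w_i^3]$, $g[w_i^2n_i]$ are dependent on the ten-dimensional space
of cubics, so they have a common zero $g\neq0$. This is (ii).

In all other cases $N$ is a union of paths in the link of $v$, and
$\beta_i=0$ at the ends of these paths. Length at least $8$ is then
possible only if $N$ is a single path $w_1,\ldots,w_5$ and
$t_1,\beta_2,\beta_3,\beta_4,t_5$ are non-zero. The length is exactly
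$8$, which gives the conic.

Let $\ell_i$ be an equation of $vw_i$. There is no $g\in G_v$ which is
zero on the three triangles between $vw_1$ and $vw_4$ and equals
$\ell_4^3$ on $vw_4w_5$, for the relation would give
$t_5\ell_4(w_5)^3=0$. At a boundary vertex such a $g$ exists: take $0$
on one side of $vw_4$ and $\ell_4^3$ on the other. So $v$ is interior,
of degree $k\geq 6$. If the edges $vw_5,\ldots,vw_k,vw_1$ had four
different slopes, then $-\ell_4^3$ would be a linear combination of
$\ell_5^3,\ldots,\ell_k^3,\ell_1^3$. Using its terms as jumps across
these edges we would again obtain such a $g$. So these $k-3$ edges
have at most three slopes. If they span an angle less than $\pi$,
their slopes are distinct and $k=6$.
\end{proof}

\begin{corollary}\label{small}
A non-singular vertex of degree at most four has no non-zero local
relation. At a singular vertex the local relations form a space of
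dimension at most one.
\end{corollary}
\begin{proof}
Apply Proposition \ref{classify} to the set of all neighbours. At a
singular vertex a local relation with $\beta_1=0$ is zero.
\end{proof}

\begin{definition}
An interior vertex is \emph{critical} in the following two cases. It
has degree five, and some cubic is tangent to $\tau_i$ at $w_i$ for
all $i$. Or it has degree six, and five consecutive neighbours lie on
a conic which is tangent to $\tau_i$ at $w_i$ for the three middle
ones.
\end{definition}

The first condition is the vanishing of a $10\times10$ determinant.
The second says that one of six matrices of size $8\times6$ has rank
less than $6$.

\section{The graph of a relation}
\label{graphsection}

Let $\Gamma$ be a finite graph drawn in the plane with straight,
non-crossing edges. For a vertex $v$ let $d(v)$ be its degree in
$\Gamma$. Let $b(v)$ be the number of angles of size at least $\pi$
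between cyclically consecutive edges of $\Gamma$ at $v$. The following
count is standard in the theory of pseudo-triangulations, see
\cite{rss}.

\begin{lemma}\label{euler}
If $\Gamma$ is connected and has an edge, then
$$ \sum_v\big(6-d(v)-2b(v)\big)\geq6 \, . $$
\end{lemma}
\begin{proof}
Let $\Gamma$ have $p$ vertices and $e$ edges, hence $1-p+e$ bounded
faces. Each bounded face has an angle less than $\pi$ at every corner
of its convex hull, so it has at least three such angles. There are
$2e$ angles altogether. Thus $2e-\sum b(v)\geq3(1-p+e)$, which is the
assertion because $\sum d(v)=2e$.
\end{proof}

Let $\Rel_0(\Delta)$ be the space of relations for which no singular
vertex is active. By Corollary \ref{small} it has codimension at most
$\sigma_2$ in $\Rel(\Delta)$. Proposition \ref{formula} and
Schumaker's inequality give
\begin{equation}\label{sandwich}
L(\Delta)\leq\dim S^2_6(\Delta)\leq L(\Delta)+\dim\Rel_0(\Delta) \, .
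\end{equation}
The \emph{graph} of a relation consists of its active vertices and of
all edges of $\Delta$ between them. For a relation in $\Rel_0(\Delta)$
every active vertex has degree at least five in $\Delta$, again by
Corollary \ref{small}.

We consider the following condition on $\Delta$.

\medskip
\noindent
(D)\quad No edge is degenerate at a vertex of degree at least five.
\medskip

\noindent
It allows singular vertices, and more generally collinear edges at
vertices of degree at most four.

\begin{proposition}\label{graph}
Suppose that {\rm(D)} holds, and let $\Gamma$ be a connected component
of the graph of a non-zero relation $(s,t)\in\Rel_0(\Delta)$. Then
$d(v)\geq5$ for all vertices of $\Gamma$. If $d(v)=5$ and $b(v)=0$,
then $v$ is critical. In this case $s$ is non-zero on at least three
edges at $v$, and on three consecutive ones if $v$ has degree six in
$\Delta$.
\end{proposition}
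\begin{proof}
We claim that $s$ and $t$ vanish on all edges at an inactive vertex
$u$. For $t$ this is clear. If $s_{uw}\neq0$, then $\mu_{uw}=0$. By
Lemma \ref{edge} the edge is degenerate at $w$ and $\mu_{wu}\neq0$. So
$w$ is active, and it has degree at most four by (D). This is
impossible.

Let $v$ be a vertex of $\Gamma$ and let $N$ be the set of its active
neighbours. By the claim, $N$ contains every neighbour involved in the
local relation at $v$. If $\beta_i\neq0$, then $s_{vw_i}\neq0$. By
\eqref{triangle}, $s$ is then non-zero on an edge at $w_{i-1}$ and on
an edge at $w_{i+1}$, so both are active. Thus $N$ is a hull, with
$d(v)$ elements. Since $v$ is not singular, all assertions follow from
Proposition \ref{classify}.
\end{proof}

\section{The dimension of the space of sextic splines}
\label{dimensionsection}

\begin{theorem}\label{main}
Let $\Delta$ be a triangulation of a polygonal disc in which no edge
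is degenerate at a vertex of degree at least five. Let $c$ be the
number of its critical vertices. Then
$$ L(\Delta)\leq\dim S^2_6(\Delta)\leq L(\Delta)+3\max\{c-8,0\} \, .$$
In particular Schumaker's bound is attained if $c\leq8$.
\end{theorem}
\begin{proof}
Choose $\max\{c-8,0\}$ critical vertices. At each chosen vertex of
degree five we require that $s$ vanishes on three fixed edges. At each
chosen vertex of degree six we require that $s$ vanishes on $vw_1$ and
$vw_4$; note that any three consecutive edges include one of these
two. These are at most $3\max\{c-8,0\}$ linear conditions. By
\eqref{sandwich} it suffices to show that no non-zero element of
$\Rel_0(\Delta)$ satisfies them.

Assume that one does, and let $\Gamma$ be a component of its graph. By
Proposition \ref{graph} the number $6-d(v)-2b(v)$ is at most $1$, and
it can be positive only at a critical vertex which was not chosen.
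There are at most eight of these. As all $d(v)\geq5$, the graph
$\Gamma$ does not lie on a line, so its convex hull has at least three
corners. At each of them $b(v)\geq1$, hence $6-d(v)-2b(v)\leq-1$. The
sum in Lemma \ref{euler} is therefore at most $8-3=5$, a
contradiction.
\end{proof}

\begin{corollary}\label{fivesix}
If {\rm(D)} holds and at most eight interior vertices have degree five
or six, then $\dim S^2_6(\Delta)=L(\Delta)$.
\end{corollary}
\begin{proof}
There are at most eight critical vertices.
\end{proof}

The next result permits any number of vertices of degree six, critical
or not.

\begin{theorem}\label{curvature}
Suppose that {\rm(D)} holds. Let $V_k$ be the number of interior
vertices of degree $k$. If $3V_3+2V_4+V_5\leq8$, then
$\dim S^2_6(\Delta)=L(\Delta)$.
\end{theorem}
\begin{proof}
Assume that $\Rel_0(\Delta)\neq0$ and take $\Gamma$ as in Proposition
\ref{graph}. Let $K$ be the union of $\Gamma$ and its bounded faces.
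Since the domain is a disc, $K$ is a subcomplex of $\Delta$, and it
has Euler characteristic $1$. If $e_v$ and $f_v$ denote the numbers of
edges and triangles of $K$ at $v$, then
$$ \sum_{v\in K}(6-3e_v+2f_v)=6 \, . $$
A vertex in the interior of $K$ is an interior vertex of $\Delta$, and
it contributes $6-k$ if its degree is $k$. Any other vertex belongs to
$\Gamma$, so $e_v\geq5$, and it has $f_v\leq e_v-1$. It contributes at
most $4-e_v\leq-1$. There are at least three vertices of this kind.
Hence $3V_3+2V_4+V_5\geq9$, a contradiction. Now use \eqref{sandwich}.
\end{proof}

Without condition (D) we still have a criterion which is checked in
one star at a time.

\begin{theorem}\label{general}
Let $\Delta$ be any triangulation of a polygonal disc. Suppose that at
every vertex of degree at least five each non-zero local relation
involves at least six neighbours. Then
$\dim S^2_6(\Delta)=L(\Delta)$.
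\end{theorem}
\begin{proof}
Assume that $(s,t)\in\Rel_0(\Delta)$ is not zero. Let $\Gamma$ be a
component of its graph and let $v$ be a vertex of $\Gamma$. Then $v$
has degree at least five in $\Delta$, so its local relation involves
at least six neighbours. If all of them are active, then $d(v)\geq6$.

Suppose that an involved neighbour $w$ is inactive. Then $t_{vw}=0$,
$s_{vw}\neq0$ and $\mu_{wv}=0$, so $vw$ is degenerate at $v$. The two
triangles along $vw$ fill an angle $\pi$ at $v$, and $vw$ is not an
edge of $\Gamma$. Hence $b(v)\geq1$. Two edges which are degenerate at
$v$ must be consecutive, since otherwise four triangles would fill the
full angle at $v$. So there are at most two of them, and $d(v)\geq4$.

In both cases $6-d(v)-2b(v)\leq0$. This contradicts Lemma
\ref{euler}, and \eqref{sandwich} gives the result.
\end{proof}

\section{Examples}
\label{examplesection}

\begin{example}
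Take a rectangular grid and join an inner point of each rectangle to
its four corners. All interior vertices have degree four or eight. By
Corollary \ref{fivesix} the formula $(*)$ gives the dimension for
every triangulation of this combinatorial type which satisfies (D).
The quadrilaterals need not be convex, and any number of the inner
points may be singular.
\end{example}

\begin{example}
We check that being critical is a proper condition. Let $v=(0,0)$ have
the neighbours
$$ w_1=(-1,-1),\ w_2=(0,-1),\ w_3=(1,-1),\ w_4=(1,0),\ w_5=(0,1) \, .$$
All five triangles have the same area, so $\tau_i$ is parallel to
$w_{i+1}-w_{i-1}$. A cubic tangent to all $\tau_i$ meets the line
$y=-1$ in length at least four, hence it is of the form $(y+1)q$. The
conic $q$ passes through $w_1$ and $w_3$ and is tangent to $\tau_4$
and $\tau_5$. The tangency conditions give
$$ q=a(2x+y-2)(x-2y+2)+b(x+y-1)^2 \, , $$
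and the points $w_3$ and $w_1$ give $-5a+b=0$ and $-15a+9b=0$. So
$q=0$, and neither $v$ nor any small perturbation of this star is
critical.

The computation of $q$ uses only the four consecutive neighbours
$w_3,w_4,w_5,w_1$. It therefore also shows that each of the six
conditions at a vertex of degree six is proper. Thus the hypotheses of
Theorem \ref{main} hold with $c=0$ on a dense open subset of the
realizations of any combinatorial type.
\end{example}

\begin{example}\label{pentagon}
Let $v=(0,0)$ be the centre of a regular pentagon, with a vertex on
the ray $\theta=\pi/5$ in polar coordinates $(\rho,\theta)$. The lines
$\tau_i$ are tangent to the circumcircle. We claim that
$\sum_i\partial_\theta g(w_i)=0$ for all $g\in G_v$.

By averaging we may assume that $g$ is invariant under the rotations
of order five. The cubic polynomials have codimension one in $G_v$,
and the invariant ones are spanned by $1$ and $\rho^2$. A third
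invariant spline is obtained from $\rho^3(a\cos\theta+b\cos3\theta)$
on $|\theta|\leq\pi/5$. We choose $(a,b)\neq(0,0)$ so that the angular
derivative vanishes at $\pm\pi/5$, and extend by reflections. These
three splines span the invariants, and their angular derivatives
vanish at all $w_i$. So there is a non-zero local relation at $v$,
and $v$ is critical.
\end{example}

Example \ref{pentagon} shows that the vertices of degree five in
Proposition \ref{graph} cannot be excluded by looking at a single
star. For triangulations satisfying (D), the question of Wu and Deng
now comes down to the following.

\begin{question}
Can the local relations at nine or more critical vertices be
completed to a non-zero element of $\Rel_0(\Delta)$?
\end{question}

\end{document}
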